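# Rigidity and attainment for best Sobolev inequalities in the full range $1<p<n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Phi_\Omega(T)$ be the infimum of $\|\nabla u\|_{L^p(\Omega)}$ when the critical volume norm of $u$ is $1$ and its critical trace norm is $T$. We prove three results for all $n\ge2$ and $1<p<n$. Equality at a single value of $T$ in the Maggi–Villani comparison theorem characterizes balls among bounded connected Lipschitz domains. On every bounded $C^{1,\alpha}$ domain, $\Phi_\Omega(T)$ is attained for all $T>0$. On bounded $C^1$ domains, attainment can fail. The first two conclusions were previously known for $C^2$ domains with $n>2p$.

## 1. Introduction

Throughout, $n\ge2$, $1<p<n$, and
$$p^*=\frac{np}{n-p},\qquad p^\sharp=\frac{(n-1)p}{n-p},\qquad p'=\frac p{p-1},\qquad \gamma=\frac{n-p}{p-1}.$$
For a function $u$ on an open set $\Omega\subset\mathbb R^n$ with Lipschitz boundary, put
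$$E(u)=\int_\Omega|\nabla u|^p,\qquad V(u)=\int_\Omega|u|^{p^*},\qquad W(u)=\int_{\partial\Omega}|u|^{p^\sharp}.$$
The *best Sobolev inequality* of $\Omega$ is the function
$$\Phi_\Omega(T)=\inf\{E(u)^{1/p}:V(u)=1,\ W(u)=T^{p^\sharp}\},\qquad T\ge0 .$$
Its value $S=\Phi_\Omega(0)$ is the sharp Sobolev constant of $\mathbb R^n$. Let $B$ be the unit ball, $H=\{x_n>0\}$, and $T_B=(n|B|^{1/n})^{1/p^\sharp}$.

### Known results

Maggi and Villani [MV] proved that $\Phi_\Omega\ge\Phi_B$ on $[0,T_B]$. They showed that equality at some $T\in(0,T_B)$ forces a connected $\Omega$ to be a ball, *provided $\Phi_\Omega(T)$ is attained*. They raised the question of rigidity without this proviso [MV, §1.9].

Carlen and Loss [CL] (for $p=2$) and Maggi and Neumayer [MN] found the minimizers of $\Phi_H$. It is also shown in [MN] that $\Phi_\Omega\le\Phi_H$ and that $\Phi_H$ has a unique minimum point $T_0>0$.

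Maggi, Neumayer and Tomasetti [MNT] proved the following for bounded $\Omega$.

- If $\partial\Omega$ is $C^1$, there are generalized minimizers, which may include one boundary concentration.
- If $\partial\Omega$ is $C^2$ and $n>2p$, then $\Phi_\Omega(T)$ is attained for every $T>0$. Hence rigidity at a single $T$ holds for such connected domains.
- If $\Omega$ is connected and $C^1$, and $\Phi_\Omega=\Phi_B$ on a whole interval $(0,T_*)$, then $\Omega$ is a ball.

To my knowledge these remain the best results for bounded domains. The recent stability theorems of Fan, Li and Zhang [FLZ] and Neumayer [Ne] concern the half-space.

### New results

**Theorem 1 (Rigidity).** *Let $\Omega$ be a bounded open set with Lipschitz boundary, and let $T\in(0,T_B]$. Then $\Phi_\Omega(T)=\Phi_B(T)$ if and only if a connected component of $\Omega$ is a ball.*

We say that $\partial\Omega$ is of class $C^1\cap W^{1+\alpha,2}$ if, near each of its points, it is the graph over the tangent plane of a $C^1$ function whose gradient lies in $W^{\alpha,2}_{\rm loc}$. Every $C^{1,\alpha'}$ domain with $\alpha'>\alpha$ qualifies. So does every convex $C^1$ domain when $\alpha<1/2$, because bounded $BV$ functions lie in $W^{\alpha,2}_{\rm loc}$.

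**Theorem 2 (Attainment).** *Let $\Omega$ be a bounded open set with boundary of class $C^1\cap W^{1+\alpha,2}$ for some $\alpha\in(0,1)$, and let $T>0$. Then every minimizing sequence for $\Phi_\Omega(T)$ is relatively compact in $W^{1,p}(\Omega)$. In particular $\Phi_\Omega(T)$ is attained. Moreover $\Phi_\Omega(T)<\Phi_H(T)$.*

**Theorem 3 ($C^1$ is not enough).** *For every $T\in(0,T_0)$ there is a bounded star-shaped $C^1$ domain $\Omega$ such that $\Phi_\Omega(T)=\Phi_H(T)$ and $\Phi_\Omega(T)$ is not attained.*

Theorem 1 answers the question of Maggi and Villani for all bounded Lipschitz domains. Theorem 3 shows that it cannot be deduced from a general existence theorem, and that the generalized minimizers of [MNT] are really needed in the class $C^1$. We do not decide whether attainment can fail on $C^1$ domains when $T\ge T_0$.

The three proofs are independent. They occupy Section 3, Sections 4–5, and Section 6.

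## 2. Quoted results

For $a>0$ and $b\ge0$, let
$$J(a,b)=a^{p/p^*}\,\Phi_H\big(b^{1/p^\sharp}a^{-1/p^*}\big)^p .$$
This is the infimum of $E$ on $H$ under the constraints $V=a$, $W=b$.

**(F1)** ([MN]; see also [MNT, §§1.1, 3.1].) For $a,b>0$, the value $J(a,b)$ is attained by a function
$$U(X)=c_U\big(\iota+|X-te_n|^{p'}\big)^{-(n-p)/p},\tag{2.1}$$
where $c_U>0$, $\iota\in\{1,0,-1\}$, $t\in\mathbb R$, and the bracket is positive on $\overline H$. For $(a,b)=(1,T^{p^\sharp})$ with $T\in(0,T_0]$ one has $\iota=1$, and $T\mapsto t$ is a decreasing bijection onto $[0,\infty)$. Also, $\Phi_\Omega\le\Phi_H$ for every $C^1$ domain.

From (2.1), $U\asymp(1+|X|)^{-\gamma}$ and $|\nabla U|\le C(1+|X|)^{-\gamma-1}$ on $H$, and
$$|\nabla U|^{p-2}\nabla U=-\gamma^{p-1}c_U^{\,p-p^\sharp}\,U^{p^\sharp-1}\,(X-te_n).\tag{2.2}$$
Note that $p(\gamma+1)=\gamma p^\sharp=n+\gamma$.

**(F2)** ([MNT, Lemma 2.1].) Let $\Omega$ be bounded and $C^1$, and let $u_j\rightharpoonup u$ in $W^{1,p}(\Omega)$. Along a subsequence, there are at most countably many pairs $a_i>0$, $b_i\ge0$ with
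$$V(u_j)\to V(u)+\sum a_i,\qquad W(u_j)\to W(u)+\sum b_i,\qquad \liminf E(u_j)\ge E(u)+\sum J(a_i,b_i).$$

**(F3)** ([MV].) If $u\in W^{1,p}(B)$ and $V(u)=1$, then $E(u)^{1/p}/S+W(u)^{1/p^\sharp}/T_B\ge1$.

**(F4)** ([MW, Theorem 3.1].) Let $\Omega$ be a bounded Lipschitz domain and $\lambda,\sigma\in\mathbb R$. Every nonnegative weak solution $u\in W^{1,p}(\Omega)$ of $-\Delta_pu=\lambda u^{p^*-1}$ in $\Omega$, $|\nabla u|^{p-2}\partial_\nu u=\sigma u^{p^\sharp-1}$ on $\partial\Omega$, is bounded.

Here and below $\nu$ is the outer unit normal. We also use Brenier's theorem and McCann's almost-everywhere Monge–Ampère equation [Vi], the Brezis–Lieb lemma [BL], and Lions' second concentration-compactness lemma [Lio].

## 3. Proof of Theorem 1

Fix $T\in(0,T_B]$. By continuity in $\lambda\ge0$, there is a function $v=c(1+\lambda|x|^{p'})^{-(n-p)/p}$ on $B$ with $V(v)=1$ and $W(v)=T^{p^\sharp}$. Put
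$$K=n\int_Bv^{p^\sharp},\qquad A(\xi)=p^\sharp\Big(\int_B|y+\xi|^{p'}v^{p^*}\,dy\Big)^{1/p'}\quad(\xi\in\mathbb R^n).$$
The function $A$ is $C^1$ and even, so $\nabla A(0)=0$.

For $\xi=0$, the next lemma is the argument of [MV]. Translations of the transport map appear, for the half-space, in [Nz, MN].

**Lemma 3.1.** *Let $\Omega$ be bounded and Lipschitz, $0\le u\in W^{1,p}(\Omega)$, and $\xi\in\mathbb R^n$. Then*
$$K\,V(u)^{1-1/n}\le A(\xi)\,E(u)^{1/p}V(u)^{1/p'}+\int_{\partial\Omega}(1+\xi\cdot\nu)\,u^{p^\sharp}.\tag{3.1}$$
*If $\Omega$ is connected, $u\not\equiv0$, and equality holds with $\xi=0$, then $\Omega$ is a ball.*

*Proof.* By homogeneity assume $V(u)=1$. Let $\nabla\varphi$ be the Brenier map from $u^{p^*}1_\Omega$ to $v^{p^*}1_B$. We may take $\varphi$ convex and $1$-Lipschitz on $\mathbb R^n$. Let $\nabla^2\varphi$ be its Alexandrov Hessian, let $\varphi_\delta$ be its mollifications, and put $f=u^{p^\sharp}\in W^{1,1}(\Omega)$.

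The Monge–Ampère equation, the arithmetic–geometric mean inequality, Fatou's lemma and the divergence theorem give
$$\begin{aligned}K=n\int_\Omega f(\det\nabla^2\varphi)^{1/n}&\le\int_\Omega f\operatorname{tr}\nabla^2\varphi\le\liminf_{\delta\to0}\int_\Omega f\operatorname{div}(\nabla\varphi_\delta+\xi)\\&\le-\int_\Omega\nabla f\cdot(\nabla\varphi+\xi)+\int_{\partial\Omega}(1+\xi\cdot\nu)f .\end{aligned}$$
Since $p^\sharp-1=p^*/p'$, Hölder's inequality bounds the first term on the last line by $A(\xi)E(u)^{1/p}$. This proves (3.1).

Suppose equality holds with $\xi=0$. Equality in Hölder's inequality gives $|\nabla u|\le Cu^{n/(n-p)}$. Thus the functions $(u+\delta)^{-p/(n-p)}$ have gradients bounded uniformly in $\delta>0$. Since $\Omega$ is connected, $u$ is locally bounded away from zero.

Equality in the Fatou step then forces the singular part of $\Delta\varphi$, and hence that of the distributional Hessian, to vanish in $\Omega$. Equality of the means gives $\nabla^2\varphi=\mu\,\mathrm{Id}$. For $i\ne j$ we have $\partial_j\mu=\partial_i\partial_{ij}\varphi=0$, so $\mu$ is a constant, necessarily positive. Thus a homothety maps $\Omega$ onto $B$ up to a null set. Being Lipschitz, $\Omega$ is a ball. ∎

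For $\Omega=B$, $u=v$ and $\xi=0$, equality holds in (3.1). To see this, integrate $\operatorname{div}(v^{p^\sharp}x)$ over $B$ and note that $-\nabla v$ is a nonnegative constant multiple of $v^{p^*/p}|x|^{p'-2}x$. Hence
$$K=A(0)\Phi_B(T)+T^{p^\sharp}.\tag{3.2}$$

*Proof of Theorem 1.* By (3.1) and (3.2), $\Phi_\Omega(T)\ge\Phi_B(T)$. If a component of $\Omega$ is a ball, the reverse inequality is immediate.

Conversely, assume equality. Take a minimizing sequence $u_j\ge0$ with $u_j\rightharpoonup u$. Along a subsequence, the measures with densities $|\nabla u_j|^p$ and $u_j^{p^*}$ on $\Omega$, and $u_j^{p^\sharp}$ on $\partial\Omega$, converge weakly on $\overline\Omega$. By the Brezis–Lieb lemma, and Lions' lemma applied to extensions of $u_j-u$, the second limit is $u^{p^*}dx$ plus at most countably many atoms.

Call each of these atoms, and each component of $\Omega$, a *piece*. For an atom, let $e_i,a_i,b_i$ be the masses of the three limit measures at that point. For a component, let them be the values of $E,V,W$ on the restriction of $u$. By lower semicontinuity,
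$$\sum e_i\le\Phi_B(T)^p,\qquad\sum a_i=1,\qquad\sum b_i\le T^{p^\sharp}.$$
Every piece satisfies
$$Ka_i^{1-1/n}\le A(0)\,e_i^{1/p}a_i^{1/p'}+b_i.\tag{3.3}$$
For a component this is (3.1). For an atom $x_i$, apply (3.1) to $\chi_ru_j$, where $\chi_r$ is a standard cutoff between $B_r(x_i)$ and $B_{2r}(x_i)$. Then let $j\to\infty$ and $r\to0$, using $\|u\nabla\chi_r\|_p\le C\|u\|_{L^{p^*}(\Omega\cap B_{2r}(x_i))}\to0$.

Sum (3.3) over the pieces. Hölder's inequality and (3.2) give $\sum a_i^{1-1/n}\le1$. So one piece has $a_i=1$. For this piece (3.3) is an equality, with $e_i=\Phi_B(T)^p$ and $b_i=T^{p^\sharp}$. If the piece is a component, it is a ball by Lemma 3.1.

Suppose it is an atom $x_i$. Then $x_i\in\partial\Omega$, because $b_i>0$. Since $\partial\Omega$ is Lipschitz, there are a unit vector $e$ and $c>0$ with $e\cdot\nu\le-c$ almost everywhere near $x_i$. Repeating the localization with $\xi=te$, for small $t>0$, gives
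$$K\le A(te)\Phi_B(T)+(1-ct)T^{p^\sharp}=K-ct\,T^{p^\sharp}+o(t).$$
This is a contradiction. ∎

## 4. Positive mean curvature at small scales

In [MNT], a bubble is placed at a boundary point of positive mean curvature. This section provides a substitute for such a point when the boundary has no second derivatives.

Let $k\in C^1([0,\infty))$ be positive, with
$$k(t)+(1+t)|k'(t)|\le C(1+t)^{-n-\gamma}.\tag{4.1}$$
For $y,\xi\in\mathbb R^{n-1}$ with $|\xi|\le1$, define
$$G(y)=(1+|y|)^{1-n-\gamma},\qquad k_\xi(y)=k\big(\sqrt{|y|^2+(\xi\cdot y)^2}\big),\qquad F(y,\xi)=\int_0^{\xi\cdot y}k\big(\sqrt{|y|^2+t^2}\big)\,dt .$$
Then
$$\nabla_\xi F=k_\xi(y)\,y,\qquad |F|+|\nabla_\xi F|+|\nabla_\xi^2F|\le CG(y),\qquad\int F(y,\xi)\,dy=0 .\tag{4.2}$$
The last identity holds because $F$ is odd in $y$.

For $\ell\in C_c^1(\mathbb R^{n-1})$ with $q=\nabla\ell$ and $|q|\le1$, put
$$M_\varepsilon(x)=\int F\big(y,q(x+\varepsilon y)\big)\,dy,\qquad Q_\varepsilon(x)=\int G(y)\,|q(x+\varepsilon y)-q(x)|^2\,dy .$$
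The quantity $M_\varepsilon$ plays the role of $\varepsilon$ times the mean curvature, and $Q_\varepsilon$ measures the oscillation of the normal. Both tend to $0$ uniformly as $\varepsilon\to0$.

**Proposition 4.1.** *Let $0<s<\gamma$ and $0<\alpha<1$. There is $\theta\in(0,1]$, depending only on $n,p,k,s,\alpha$, with the following property. Suppose that $q=\nabla\ell\in W^{\alpha,2}(\mathbb R^{n-1})$, that $|q|\le\theta$, and that $\ell(0)<\min_{\partial B'}\ell$ for a ball $B'$ centred at $0$. Then there are no constants $C_0,c_0,\varepsilon_0>0$ such that*
$$M_\varepsilon\le C_0Q_\varepsilon-c_0\varepsilon^s\quad\text{on }B'\text{ for all }\varepsilon<\varepsilon_0.\tag{4.3}$$

*Proof.* Assume (4.3). If $\gamma>1$, set $\sigma=1$. If $\gamma\le1$, fix $\sigma\in(s,\gamma)$. Also fix $\tau$ and $\delta$ with
$$\sigma<\tau<\min\{2,\gamma\},\qquad 0<\delta<\min\{\sigma,\alpha\}.$$
Choose $l$ with $\ell(0)<l<\min_{\partial B'}\ell$, and set
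$$\zeta=(l-\ell)_+1_{B'},\qquad\eta=\zeta^2,\qquad f=\zeta q=-\tfrac12\nabla\eta,\qquad D(\varepsilon)=\int\eta\,Q_\varepsilon .$$
The function $\zeta$ is Lipschitz and compactly supported in $B'$. The field $f$ is a nonzero gradient and lies in $W^{\alpha,2}$.

*Step 1: $D(\varepsilon)\ge c\varepsilon^\sigma$ for small $\varepsilon$.* By (4.2) and a change of variables,
$$I(\varepsilon):=\int\eta M_\varepsilon=\iint F(y,q(x))\,\big[\eta(x-\varepsilon y)-\eta(x)\big]\,dx\,dy .$$
Hence
$$|I(\varepsilon)|\le C\int G(y)\min\{1,\varepsilon|y|\}\,dy\le C\varepsilon^\sigma .$$
By (4.3), $C_0D(\varepsilon)\ge I(\varepsilon)+c_0\varepsilon^s\int\eta$. If $\gamma\le1$, this proves the claim, since $s<\sigma$.

If $\gamma>1$, then $|y|G(y)$ is integrable, and dominated convergence gives
$$\frac{I(\varepsilon)}\varepsilon\to2\iint\zeta(x)\,F(y,q(x))\;q(x)\cdot y\,dx\,dy .$$
The limit is positive, because $F(y,\xi)$ has the sign of $\xi\cdot y$ and $\zeta q\not\equiv0$. The claim follows in this case too.

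*Step 2: $\|\zeta M_\varepsilon\|_2^2=o(D(\varepsilon))$.* By (4.3), $|M_\varepsilon|\le2C_0Q_\varepsilon-M_\varepsilon$ on $B'$. Step 1 then gives
$$\int\eta|M_\varepsilon|\le2C_0D(\varepsilon)+C\varepsilon^\sigma\le CD(\varepsilon).$$
Since $\|M_\varepsilon\|_\infty\to0$, the claim follows.

*Step 3: linearization.* Write $d_hf=f(\cdot+h)-f$, and define
$$\widetilde D(\varepsilon)=\int G(y)\,\|d_{\varepsilon y}f\|_2^2\,dy,\qquad L_\varepsilon f=\int k(|y|)\,y\cdot d_{\varepsilon y}f\,dy .$$
We have $d_hf=\zeta\,d_hq+q(\cdot+h)\,d_h\zeta$, and by Step 1,
$$\int G(y)\,\|d_{\varepsilon y}\zeta\|_2^2\,dy\le C\varepsilon^\tau=o(D(\varepsilon)).$$
Hence $\widetilde D=(1+o(1))D$. By (4.2) and $|q|\le\theta$,
$$\Big|M_\varepsilon-\int k(|y|)\,y\cdot d_{\varepsilon y}q\,dy\Big|\le C\theta\int G(y)\,|d_{\varepsilon y}q|\,dy\le C_1\theta\,Q_\varepsilon^{1/2},$$
with $C_1=C_1(n,p,k)$. Therefore $\|L_\varepsilon f-\zeta M_\varepsilon\|_2\le(C_1\theta+o(1))D(\varepsilon)^{1/2}$. With Steps 1 and 2, we find $\varepsilon_1>0$ such that
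$$\|L_\varepsilon f\|_2^2\le4C_1^2\theta^2\,\widetilde D(\varepsilon)\quad\text{and}\quad\widetilde D(\varepsilon)\ge c\varepsilon^\sigma\qquad\text{for }\varepsilon<\varepsilon_1.\tag{4.4}$$

*Step 4: the two inequalities in (4.4) are incompatible.* Since $f$ is a gradient, $\hat f(\omega)$ is parallel to $\omega$. Plancherel's theorem gives
$$\|L_\varepsilon f\|_2^2=\int b(\varepsilon|\omega|)^2\,|\hat f|^2\,d\omega,\qquad\widetilde D(\varepsilon)\le C\int\min\{1,\varepsilon|\omega|\}^\tau\,|\hat f|^2\,d\omega ,$$
where $b(t)=\int k(|y|)\,y_1\sin(ty_1)\,dy$. The function $b$ is bounded and continuous. It is not identically zero, because $k(|y|)y$ is a nonzero integrable field.

For $N\ge1$, let $w_N(\varepsilon)=\min\{\varepsilon^{-\sigma},N\varepsilon^{-\delta}\}$. For all $t>0$, the ratio $w_N(t\varepsilon)/w_N(\varepsilon)$ lies between $t^{-\sigma}$ and $t^{-\delta}$. Substituting $\varepsilon=t/|\omega|$ and using $0<\delta<\sigma<\tau$, we obtain
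$$X_N:=\int_0^\infty w_N\widetilde D\,\frac{d\varepsilon}\varepsilon\le C\int w_N(1/|\omega|)\,|\hat f|^2\,d\omega\le C_2\int_0^\infty w_N\|L_\varepsilon f\|_2^2\,\frac{d\varepsilon}\varepsilon .$$
Here $C_2$ depends only on $n,p,k,s,\alpha$. The middle integral is finite because $f\in W^{\alpha,2}$.

Choose $\theta$ so that $4C_1^2C_2\theta^2\le\frac12$. By (4.4),
$$X_N\le\tfrac12X_N+C\|f\|_2^2\,\varepsilon_1^{-\sigma}.$$
So $X_N$ is bounded independently of $N$. Letting $N\to\infty$ gives $\int_0^\infty\varepsilon^{-\sigma}\widetilde D(\varepsilon)\,d\varepsilon/\varepsilon<\infty$. This contradicts $\widetilde D(\varepsilon)\ge c\varepsilon^\sigma$ for $\varepsilon<\varepsilon_1$. ∎

## 5. Proof of Theorem 2

The main point is a strict binding inequality. For two bubbles on the half-space, such an inequality was proved by mass transport in [Ne]. We instead glue functions by taking their maximum.

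**Proposition 5.1.** *Let $\Omega$ and $T$ be as in Theorem 2. Let $0\le u\in W^{1,p}(\Omega)$ satisfy $a:=1-V(u)>0$ and $b:=T^{p^\sharp}-W(u)\ge0$. Then*
$$\Phi_\Omega(T)^p<E(u)+J(a,b).$$

*Proof.* Suppose that $\Phi_\Omega(T)^p\ge E(u)+J(a,b)$. Put
$$\mu=\frac1p-\frac1{p^\sharp}\in(0,1),\qquad s=(1-\mu)\gamma .$$
We treat $b>0$ first. Let $U$ be the minimizer (2.1) of $J(a,b)$, and define $k(|y|)=U(y,0)^{p^\sharp}$. This $k$ satisfies (4.1). Let $\theta$ be given by Proposition 4.1.

Choose a point at which $\partial\Omega$ touches a sphere enclosing $\Omega$. After a rigid motion, this point is $0$ and, for small $r$,
$$\Omega\cap B_r=\{x_n>\ell(x')\}\cap B_r,\qquad\ell(0)=0,\quad\nabla\ell(0)=0,\quad\ell>0\text{ on }\{0<|x'|\le r\}.$$
Cut $\ell$ off between the radii $r$ and $2r$. If $r$ is small enough, $\ell$ then satisfies the hypotheses of Proposition 4.1 with $B'=\{|x'|<r/4\}$.

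We will derive (4.3). Let $x\in B'$ and $P=(x,\ell(x))$, let $\varepsilon$ be small, and write $M=M_\varepsilon(x)$ and $Q=Q_\varepsilon(x)$. All constants below are independent of $x$ and $\varepsilon$, and all limits are uniform in $x$.

*Step 1: a sheared bubble.* By Brouwer's fixed point theorem, there is $\xi$ with $|\xi|\le\theta$ that equals the average of $q(x+\varepsilon\,\cdot)$ with weight $k_\xi$. Put $g(y)=q(x+\varepsilon y)-\xi$. Jensen's inequality gives $|\xi-q(x)|^2\le CQ$. Thus
$$\int k_\xi\,g\,dy=0,\qquad\int G\,|g|^2\,dy\le CQ.\tag{5.1}$$

Rotate $U$ about the origin to a function $U_\xi$ on $H_\xi=\{(y,t):t>\xi\cdot y\}$. Then $U_\xi(y,\xi\cdot y)^{p^\sharp}=k_\xi(y)$. Let $\tilde\ell(y)=(\ell(x+\varepsilon y)-\ell(x))/\varepsilon$, and define
$$Z(y,t)=U_\xi\big(y,\;t-\tilde\ell(y)+\xi\cdot y\big)\qquad\text{on }\{t>\tilde\ell(y)\}.$$
The shear preserves volume, fixes the origin and is uniformly bi-Lipschitz. So $V(Z)=a$, and $Z$ obeys the same decay bounds as $U$. By (5.1) and Taylor's formula,
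$$W(Z)=\int k_\xi\sqrt{1+|\xi+g|^2}\,dy=b+O(Q).$$

In the sheared variables, $\nabla Z=\nabla U_\xi-\partial_nU_\xi\,(g,0)$. For $X\ne0$ and $|Y|\le2|X|$ we have
$$|X+Y|^p\le|X|^p+p|X|^{p-2}X\cdot Y+C|X|^{p-2}|Y|^2 .$$
Also $\int_{\xi\cdot y}^\infty|\nabla U_\xi|^p\,dt\le CG(y)$. Hence
$$E(Z)\le J(a,b)-p\int_{H_\xi}|\nabla U_\xi|^{p-2}\,\partial_nU_\xi\;\nabla_yU_\xi\cdot g+CQ .$$
Let $y_0$ be the horizontal component of the centre of symmetry of $U_\xi$. By (2.2), there is $c_1>0$, depending only on $U$, with
$$p\,|\nabla U_\xi|^{p-2}\,\partial_nU_\xi\,\nabla_yU_\xi=-c_1\,\partial_n\big(U_\xi^{p^\sharp}\big)\,(y-y_0).$$
Integrating in $t$, the middle term in the bound for $E(Z)$ equals $-c_1\int k_\xi(y)\,(y-y_0)\cdot g\,dy$. The part involving $y_0$ vanishes by (5.1). By (4.2),
$$\int k_\xi(y)\,y\cdot g\,dy=\int\big[F(y,\xi+g)-F(y,\xi)\big]\,dy+O(Q)=M+O(Q).$$

Fix $\chi\in C_c^\infty(B_r;[0,1])$ with $\chi=1$ on $B_{3r/4}$, and put
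$$z=\chi\,\varepsilon^{-(n-p)/p}\,Z\big((\cdot-P)/\varepsilon\big)\qquad\text{on }\Omega .$$
By the decay bounds, the cutoff changes each of $E,V,W$ by $O(\varepsilon^\gamma)$. Therefore
$$E(z)\le J(a,b)-c_1M+C(Q+\varepsilon^\gamma),\qquad|V(z)-a|+|W(z)-b|\le C(Q+\varepsilon^\gamma).\tag{5.2}$$

*Step 2: gluing gains energy.* Set
$$\bar u=\max\{u,\varepsilon^{\gamma/p^\sharp}\},\qquad v=\max\{\bar u,z\},\qquad w=\min\{\bar u,z\}.$$
Then $E(\bar u)\le E(u)$, while $V(\bar u)-V(u)$ and $W(\bar u)-W(u)$ are $O(\varepsilon^\gamma)$. Moreover
$$E(v)+E(w)=E(\bar u)+E(z),\tag{5.3}$$
and the same identity holds for $V$ and for $W$.

The function $w$ is supported in $B_r$. The Sobolev and trace inequalities on the epigraph of $\ell$ therefore give
$$V(w)^{p/p^*}+W(w)^{p/p^\sharp}\le CE(w).\tag{5.4}$$
We have $w\le\max\{u,1\}$, and $w\to0$ uniformly outside any fixed ball about $P$. So $V(w)+W(w)\to0$. Since $p^*,p^\sharp>p$, (5.4) yields
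$$V(w)+W(w)=o(1)\,E(w).\tag{5.5}$$

Let $\varrho=\varepsilon^\mu$. On $\Omega\cap B_\varrho(P)$ we have $z\ge c\,\varepsilon^{\gamma/p}\varrho^{-\gamma}=c\,\varepsilon^{\gamma/p^\sharp}$. So $w$ obeys a lower bound of the same form there, and (5.4) gives
$$E(w)\ge c\,\varepsilon^\gamma\varrho^{-\gamma p}\varrho^{n-p}=c\,(\varepsilon/\varrho)^\gamma=c\,\varepsilon^s.\tag{5.6}$$

*Step 3: restoring the constraints.* By (5.2), (5.3) and (5.5),
$$\Delta:=|V(v)-1|+|W(v)-T^{p^\sharp}|\le C(Q+\varepsilon^\gamma)+o(1)E(w).$$
All energies in (5.3) are bounded, so $\Delta\to0$. Multiply $v$ by a constant $1+O(\Delta)$ to obtain $v_1$ with $W(v_1)=T^{p^\sharp}$.

Fix a nonzero $\psi\ge0$ in $C_c^\infty(B_{1/2}(2e_n))$, and let $\psi_\varepsilon=\varepsilon^{-(n-p)/p}\psi((\cdot-P)/\varepsilon)$. Its support lies in $\Omega$, and $v_1\ge c\,\varepsilon^{-(n-p)/p}$ there. Thus $\frac d{dt}V(v_1+t\psi_\varepsilon)\ge c$ for $t$ in a fixed neighbourhood of $0$. For some $t=O(\Delta)$, the function $v_1+t\psi_\varepsilon$ therefore satisfies both constraints. Its energy is at most $E(v)+C\Delta$. Hence
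$$\Phi_\Omega(T)^p\le E(u)+J(a,b)-c_1M+C(Q+\varepsilon^\gamma)-(1-o(1))E(w).$$
By our assumption, (5.6) and $s<\gamma$, we conclude that
$$c_1M_\varepsilon(x)\le CQ_\varepsilon(x)-c\,\varepsilon^s$$
for all $x\in B'$ and all small $\varepsilon$. This contradicts Proposition 4.1.

*The case $b=0$.* Take $P\in\Omega$ and a cutoff $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $P$. Let $Z$ be a positive Aubin–Talenti extremal on $\mathbb R^n$ with $V(Z)=a$, so that $E(Z)=J(a,0)$. Then (5.2) holds with $M=Q=0$. Steps 2 and 3 apply, with (5.4) now given by the Sobolev inequality on $\mathbb R^n$. They yield $0\le-c\,\varepsilon^s$, a contradiction. ∎

*Proof of Theorem 2.* Taking $u=0$ in Proposition 5.1 gives $\Phi_\Omega(T)<\Phi_H(T)$.

The function $J$ is countably subadditive. Indeed, each $J(a_i,b_i)$ is approached by competitors with bounded support. For $b_i=0$, use $C_c^\infty(H)$. For $b_i>0$, cut off the minimizer and restore the constraints as in Step 3. Horizontal translations then make the supports disjoint.

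Let $u_j\rightharpoonup u$ be a minimizing sequence, and apply (F2). If there is at least one pair $(a_i,b_i)$, then
$$\Phi_\Omega(T)^p\ge E(u)+J\Big(\sum a_i,\sum b_i\Big).$$
This contradicts Proposition 5.1 for $|u|$. So $u$ satisfies both constraints and is a minimizer. Then $E(u_j)\to E(u)$, and uniform convexity gives strong convergence. ∎

## 6. Proof of Theorem 3

We start from a ball whose boundary carries a large weight. We then repeatedly trade weight for true surface area, using corrugations that look flat at every small scale. The scheme is inspired by Nash's $C^1$ iteration [Na].

For $\beta>0$, let $\mathcal F_{\Omega,\beta}=E+\beta W$ on $\Omega$, and put
$$m(\Omega,\beta)=\inf\{\mathcal F_{\Omega,\beta}(u):u\ge0,\ V(u)=1\}.$$
This number is invariant under translations and dilations of $\Omega$. By homogeneity,
$$\mathcal F_{\Omega,\beta}(u)\ge m(\Omega,\beta)\,V(u)\qquad\text{whenever }V(u)\le1.\tag{6.1}$$
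Let $m_j(\Omega,\beta)\in[0,\infty]$ be the same infimum under the extra constraint $u\le j$. Finally, put
$$h(\beta)=m(H,\beta)=\inf_{T\ge0}\big(\Phi_H(T)^p+\beta T^{p^\sharp}\big).\tag{6.2}$$

**Lemma 6.1.** *The function $h$ is strictly increasing, and $h<S^p$. Every $T\in(0,T_0)$ attains the infimum in (6.2) for some $\beta>0$.*

*Proof.* For $t\ge0$, let $U_t$ be the function (2.1) with $\iota=1$ and with amplitude $c_t$ chosen so that $V(U_t)=1$. The amplitude $c_t$ is decreasing in $t$. The function $U_t$ solves $-\Delta_pU_t=\lambda_tU_t^{p^*-1}$, and its conormal derivative is given by (2.2). Testing with $\partial_tU_t$ gives
$$\frac d{dt}E(U_t)=-\beta(t)\,\frac d{dt}W(U_t),\qquad\beta(t)=\frac p{p^\sharp}\,\gamma^{p-1}c_t^{\,p-p^\sharp}\,t .$$
The map $t\mapsto\beta(t)$ is an increasing bijection of $[0,\infty)$. By (F1), $W(U_t)$ decreases strictly to $0$.

Hence $E(U_t)+\beta W(U_t)$ decreases until $\beta(t)=\beta$, and then increases strictly to $S^p$. Values $T>T_0$ do worse than $T_0$ in (6.2). So the infimum is less than $S^p$ and is attained at the $T\in(0,T_0)$ corresponding to $\beta(t)=\beta$. Since this $T$ is positive, $h$ is strictly increasing. ∎

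The corrugation profile is a Lipschitz function with small Zygmund seminorm. Constructions of this kind are classical; compare [Ka].

**Lemma 6.2.** *For each $\delta>0$ there is a smooth, even, $2\pi$-periodic function $g$ such that $g(0)=0$, $|g'|\le1$, the mean of $(g')^2$ is at least $\frac14$, and*
$$|g(t+r)+g(t-r)-2g(t)|\le\delta r\qquad(t\in\mathbb R,\ r>0).\tag{6.3}$$

*Proof.* On the $K$-dimensional torus, let $\phi(s)=\sin\big(K^{-1/2}\sum_{i=1}^K\sin s_i\big)$. By the central limit theorem, the mean of $\phi^2$ tends to $(1-e^{-1})/2>\frac14$ as $K\to\infty$. Fix $K$ so that this mean exceeds $\frac14$ and $4K^{-1/2}<\delta$.

Let $\phi_i$ be the average of $\phi$ over $s_{i+1},\dots,s_K$. For a large integer $\Lambda$, put $f_i(t)=\phi_i(\Lambda t,\dots,\Lambda^it)$. Then $f_0=0$ and $f_K$ is odd. Define $g(t)=\int_0^tf_K$.

The function $f_i-f_{i-1}$ is bounded by $2K^{-1/2}$ and is $C\Lambda^i$-Lipschitz. Its average over an interval of length $r$ has modulus at most
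$$C\big(\Lambda^{-1}+(\Lambda^ir)^{-1}\big).$$
To see this, split the interval into periods of length $2\pi\Lambda^{-i}$ and freeze the first $i-1$ variables on each period.

So the averages of $f_i-f_{i-1}$ over two adjacent intervals of length $r$ differ by at most $C\Lambda^{-1/2}$, unless $\Lambda^{-1/2}<\Lambda^ir<\Lambda^{1/2}$. This exception occurs for at most one $i$. Summing over $i$, the left side of (6.3) is at most $(4K^{-1/2}+CK\Lambda^{-1/2})\,r$.

The same averaging estimate, applied to $\phi^2$, shows that the mean of $(g')^2$ tends to that of $\phi^2$ as $\Lambda\to\infty$. It remains to take $\Lambda$ large. ∎

Let $g_N$ be the function of Lemma 6.2 with $\delta=1/N$. Let $\vartheta(x)\in[0,\pi]$ be the angle between $x$ and $e_n$. On $\mathbb S^{n-1}$ put
$$\psi_N=g_N(N\vartheta)/N .$$
These functions are smooth, with $|\psi_N|\le\pi/N$ and $|\nabla\psi_N|\le1$. Hence $\nabla\psi_N\rightharpoonup0$. By periodicity, every weak-* limit of $|\nabla\psi_N|^2$ is at least $\frac14$.

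For $\rho\in C^1(\mathbb S^{n-1})$, define
$$\Psi_\rho(x)=e^{\rho(x/|x|)}x,\qquad\Omega[\rho]=\Psi_\rho(B).$$

**Lemma 6.3.** *Let $\rho$ be smooth, $a>0$, $\Omega=\Omega[\rho]$ and $\Omega_N=\Omega[\rho+a\psi_N]$. Let*
$$\kappa=1+\frac{a^2}{8(1+L^2)^2},\qquad\text{where }L\ge\|\nabla\rho\|_\infty+a .$$
*If $\rho=0$, one may instead take $\kappa=a/4$. Then for all $\beta>0$ and $j\ge1$,*
$$\liminf_{N\to\infty}m_j(\Omega_N,\beta)\ge m_j(\Omega,\kappa\beta),\qquad\liminf_{N\to\infty}m(\Omega_N,\beta)\ge\min\{m(\Omega,\kappa\beta),\,h(\beta)\}.$$

*Proof.* We pass to subsequences freely. Write $\rho_N=\rho+a\psi_N$. The maps $\Psi_{\rho_N}$ are uniformly bi-Lipschitz and converge locally uniformly to $\Psi_\rho$. So Sobolev functions on $\Omega_N$ extend to $\mathbb R^n$ with uniform bounds and with support in a fixed ball.

*Step 1: gain of area.* The area density of $\partial\Omega_N$ over the sphere is $e^{(n-1)\rho_N}\sqrt{1+|\nabla\rho_N|^2}$. Any weak-* limit of these densities is at least $\kappa$ times the density of $\partial\Omega$. For the first choice of $\kappa$, this holds because the Hessian of $\sqrt{1+|z|^2}$ is at least $(1+L^2)^{-3/2}$ on $\{|z|\le L\}$. For the second, use $\sqrt{1+a^2|\nabla\psi_N|^2}\ge a|\nabla\psi_N|^2$.

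Suppose that $v_N\ge0$ are uniformly bounded, supported in a fixed ball, and $v_N\rightharpoonup v$ in $W^{1,p}(\mathbb R^n)$. Then $1_{\Omega_N}\nabla v_N\rightharpoonup1_\Omega\nabla v$. The traces of $v_N\circ\Psi_{\rho_N}$ on $\partial B$ converge to that of $v\circ\Psi_\rho$ in $L^1$, and hence in $L^{p^\sharp}$. So
$$\liminf\mathcal F_{\Omega_N,\beta}(v_N)\ge\mathcal F_{\Omega,\kappa\beta}(v).\tag{6.4}$$
The volume constraint also passes to the limit for such sequences. This proves the assertion about $m_j$.

*Step 2: blow-ups are flat.* Let $r_N\to0$ and $x_N\in\mathbb R^n$. We claim that a subsequence of $O_N=(\Omega_N-x_N)/r_N$ converges in $L^1_{\rm loc}$ to a set $O$ that is empty, all of $\mathbb R^n$, or a half-space.

We may assume $\operatorname{dist}(x_N,\partial\Omega_N)\le Cr_N$. Near $x_N$, the set $\Omega_N$ is $\{\phi_N<0\}$, where $\phi_N(x)=\log|x|-\rho_N(x/|x|)$. The functions $\phi_N(x_N+r_N\,\cdot)/r_N$ converge locally uniformly. The limit is nonconstant, because the radial derivative of $\phi_N$ is $1/|x|$. It suffices to show that the limit is affine, and only the term $\psi_N$ needs attention.

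Let $\vartheta_N=\vartheta(x_N)$. By (6.3), the $1$-Lipschitz functions
$$t\mapsto\frac{g_N(N\vartheta_N+Nr_Nt)-g_N(N\vartheta_N)}{Nr_N}$$
converge to a linear function $\lambda t$. If $(\sin\vartheta_N)/r_N\to\infty$, then $(\vartheta(x_N+r_N\,\cdot)-\vartheta_N)/r_N$ also converges to a linear function, since $|\nabla^2\vartheta|\le C/\sin\vartheta$. Otherwise the displayed functions are even about points that stay bounded, which forces $\lambda=0$. In both cases the limit is affine, and the claim follows.

For $v_N$ as in Step 1 we obtain
$$\liminf\mathcal F_{O_N,\beta}(v_N)\ge\mathcal F_{O,\beta}(v).\tag{6.5}$$
Only the boundary term for a half-space $O$ needs proof. If $e$ is the outer normal of $O$, then
$$\int_{\partial O_N}v_N^{p^\sharp}\ge\int_{O_N}e\cdot\nabla\big(v_N^{p^\sharp}\big)\to\int_Oe\cdot\nabla\big(v^{p^\sharp}\big)=\int_{\partial O}v^{p^\sharp}.$$

*Step 3: a nonzero profile.* This step is a standard argument in the spirit of [Lie]. Assume $m(\Omega_N,\beta)\to m_*$; note that $m_*\le S^p$. Choose $u_N\ge0$ with $V(u_N)=1$ and $\mathcal F_{\Omega_N,\beta}(u_N)\to m_*$, and extend them to $\mathbb R^n$.

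For $i\in\mathbb Z$, put $t_i=2^{ip^*}|\Omega_N\cap\{u_N>2^i\}|$. Then $\sum t_i\ge c$. The Sobolev inequality for the truncations $\min\{(u_N-2^{i-1})_+,2^{i-1}\}$ gives $\sum t_i^{p/p^*}\le C$. So $t_i\ge c$ for some $i=i_N$.

Set $r_N=2^{-ip^*/n}$ and $\tilde u_N=2^{-i}u_N(r_N\,\cdot)$. This rescaling preserves $E$, $V$ and $W$. The set $A_N=(\Omega_N/r_N)\cap\{\tilde u_N>1\}$ has measure at least $c$; in particular $r_N\le C$.

The functions $(\tilde u_N-\frac12)_+$ are bounded in $W^{1,p}(\mathbb R^n)$. The Sobolev inequality on the unit lattice cubes $\mathcal Q$ then gives $\sum_{\mathcal Q}|A_N\cap\mathcal Q|^{p/p^*}\le C$. Hence $|A_N\cap\mathcal Q|\ge c$ for some cube $\mathcal Q$.

There are two cases.

- If $r_N$ stays away from $0$, keep $u_N$ and set $O_N=\Omega_N$, $O=\Omega$ and $m_O=m(\Omega,\kappa\beta)$.
- If $r_N\to0$, translate $\mathcal Q$ to the origin. Denote the rescaled and translated functions again by $u_N$, and their domains by $O_N$. By Step 2, $O_N\to O$, a half-space or $\mathbb R^n$. Set $m_O=h(\beta)$, which is less than $S^p$.

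In both cases $u_N\rightharpoonup u$ in $W^{1,p}_{\rm loc}$ and almost everywhere, with
$$V_0:=\int_Ou^{p^*}\in(0,1].$$
It remains to show that $m_*\ge m_O$.

*Step 4: splitting off the profile.* For $l,R>1$, let $\tau_l(t)=\min\{(t-1/l)_+,l\}$, and let $\chi_R$ be a standard cutoff between $B_R$ and $B_{2R}$. Put $v_N=\chi_R\tau_l(u_N)$ and $v=\chi_R\tau_l(u)$. Then $0\le v_N\le u_N$ and
$$\nabla v_N=\theta_N\nabla u_N+\tau_l(u_N)\nabla\chi_R,\qquad0\le\theta_N\le1,\qquad\|\tau_l(u_N)\nabla\chi_R\|_p\le C_l/R .$$
Since $t^p$ and $t^{p^\sharp}$ are superadditive,
$$\mathcal F_{O_N,\beta}(u_N)\ge\mathcal F_{O_N,\beta}(v_N)+\mathcal F_{O_N,\beta}(u_N-v_N)-C_l/R .$$
The functions $u_N^{p^*}-(u_N-v_N)^{p^*}$ are bounded by $p^*l\,u_N^{p^*-1}1_{B_{2R}}$, so they are equi-integrable. Using (6.1) together with (6.4) or (6.5), we get
$$m_*\ge m_O\int_Ov^{p^*}+m_*\Big(1-\int_O\big[u^{p^*}-(u-v)^{p^*}\big]\Big)-\frac{C_l}R .$$
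Let $R\to\infty$ and then $l\to\infty$. This gives $m_*\ge m_OV_0+m_*(1-V_0)$, and hence $m_*\ge m_O$. ∎

*Proof of Theorem 3.* By Lemma 6.1, choose $\beta>0$ with
$$h(\beta)=\Phi_H(T)^p+\beta T^{p^\sharp}.$$
By (F3), $m(B,\beta')\to S^p$ as $\beta'\to\infty$. So we can fix $\beta_0$ with $m(B,\beta_0)>h(\beta)$.

Set $a_0=4\beta_0/\beta$, $\kappa_0=a_0/4$ and $L=a_0+1$. For $k\ge1$, set
$$a_k=2^{-k},\qquad\kappa_k=1+\frac{a_k^2}{8(1+L^2)^2},\qquad\beta_k=\beta\prod_{i\ge k}\kappa_i .$$
Then $\beta_k>\beta$ for $k\ge1$, $\beta_k\to\beta$, and $\kappa_k\beta_{k+1}\ge\beta_k$ for all $k\ge0$.

We construct functions $\rho_0=0$ and $\rho_{k+1}=\rho_k+a_k\psi_{N_k}$, and numbers $\mu_j>h(\beta)$, such that
$$m(\Omega[\rho_k],\beta_k)>h(\beta),\qquad m_j(\Omega[\rho_k],\beta_k)>\mu_j\quad(1\le j\le k).\tag{6.6}$$
This holds for $k=0$. Assume it holds for $k$. Apply Lemma 6.3 with $\rho_k$, $a_k$, $\kappa_k$ and weight $\beta_{k+1}$, and recall that $h(\beta_{k+1})>h(\beta)$. For $N_k$ large, the first inequality in (6.6) and those with $j\le k$ hold at level $k+1$. Now choose $\mu_{k+1}$ strictly between $h(\beta)$ and $m(\Omega[\rho_{k+1}],\beta_{k+1})$. Since $m_{k+1}\ge m$, this completes the induction.

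As $\sum a_k<\infty$, the functions $\rho_k$ converge in $C^1$ to some $\rho$. The set $\Omega=\Omega[\rho]$ is a bounded star-shaped $C^1$ domain. The maps $\Psi_{\rho-\rho_k}$ carry $\Omega[\rho_k]$ onto $\Omega$, and their bi-Lipschitz constants tend to $1$.

Let $0\le u\in W^{1,p}(\Omega)$ with $V(u)=1$. Let $u_k$ be $u\circ\Psi_{\rho-\rho_k}$, normalized so that $V(u_k)=1$. Then $\mathcal F_{\Omega[\rho_k],\beta_k}(u_k)\to\mathcal F_{\Omega,\beta}(u)$. If $u$ is bounded, then $u_k\le j$ for some $j$ and all $k$, so the limit is at least $\mu_j$. Thus (6.6) gives
$$\mathcal F_{\Omega,\beta}(u)\ge h(\beta),\quad\text{with strict inequality if }u\text{ is bounded.}\tag{6.7}$$

By the choice of $\beta$, (6.7) implies $\Phi_\Omega(T)\ge\Phi_H(T)$. Equality follows from (F1).

Suppose $\Phi_\Omega(T)$ had a minimizer $u$, which we may take nonnegative. Then $\mathcal F_{\Omega,\beta}(u)=h(\beta)$, so $u$ minimizes $\mathcal F_{\Omega,\beta}$ under the constraint $V=1$. Its Euler–Lagrange equation has the form in (F4), so $u$ is bounded. This contradicts (6.7). ∎
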